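\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\textbf{\upshape X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\If}{\mathfrak{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

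\begin{document}

\title{On Semi-Fredholm Band-Dominated Operators\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidel proved that semi-Fredholm band-dominated operators over $\Zb$ with matrix
coefficients are Fredholm. We determine, for all $N$ and $p$, exactly which shift
invariant $C^*$-algebras of coefficients have this property on $l^p(\Zb^N)$.
The only obstruction is a vector field, computed locally from the coefficients, whose
divergence is non-negative and stays positive at infinitely many points under all small
perturbations of the coefficients. For algebras generated by characteristic functions
this means that there is a counterexample only if there is a piecewise shift
among the counterexamples. The same condition decides whether Fredholmness follows from
the surjectivity of all limit operators.
\end{abstract}

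\section{Introduction}
We ask for which coefficients a semi-Fredholm band-dominated operator on
$\Xb=l^p(\Zb^N,\Cb^d)$ has to be Fredholm. Seidel \cite[Theorem 4.3]{Se} showed that
for $N=1$ arbitrary bounded coefficients have this property. For $N>1$ he observed that
they do not: shifting a half space by one step gives an isometry with infinite-dimensional
cokernel. In higher dimensions the answer therefore depends on the coefficients.

Throughout, $p\in\{0\}\cup[1,\infty]$, where $l^0$ is the space of null sequences, and
$|\cdot|$ is the maximum norm on $\Rb^N$. We put $(V_kf)(x):=f(x-k)$ and write $\chi_Z$ both
for the characteristic function of a set $Z$ and for the multiplication by it.
The operator classes are as follows.
\begin{itemize}
\item A \emph{coefficient algebra} is a shift invariant unital $C^*$-subalgebra $\Ac$ of
$l^\infty(\Zb^N)$ which contains $l^0$. (Adjoining $l^0$ only changes the operators below
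by compact ones.)
\item A band operator over $\Ac$ is a sum $\sum_{|k|\le w}a_kV_k$ with
$a_k\in M_d(\Ac)$. The norm closure of these operators on $\Xb$ is $\BDO_\Ac(\Xb)$.
\end{itemize}
The choice $\Ac=l^\infty$ gives all band-dominated operators. Other choices describe, for
instance, quasicrystals, interfaces, and almost periodic or slowly oscillating media.

Our main result, Theorem \ref{TMain}, answers the question for every $N$, $p$ and $\Ac$:
\begin{quote}\itshape
Every semi-Fredholm operator in $\BDO_\Ac(\Xb)$ is Fredholm, for all $d$, if and only if
$\Ac$ has no stable source.
\end{quote}
A stable source (Definition \ref{DSource}) is a vector field which depends locally on
finitely many functions from $\Ac$ and satisfies $\dv F\ge\chi_E$ for an infinite set $E$,
even after any small perturbation of these functions. On $\Zb$ there is none, because a
bounded monotone sequence cannot make infinitely many jumps of size one. This is Seidel's theorem.

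If $\Ac$ is generated by characteristic functions then more is true (Theorem \ref{TStep}).
For each fixed $d$, automatic Fredholmness holds if and only if every injective map
$\sigma:\Zb^N\to\Zb^N$ with $\sigma-\mathrm{id}\in\Ac^N$ has cofinite range. Thus piecewise
shifts, as in Seidel's counterexample, are then the only obstruction. For general $\Ac$ we show by
examples that neither the stability nor the passage to all $d$ can be omitted.

\medskip

The later work on band-dominated operators that we know of, such as \cite{HLS,SpWi},
refines the limit operator method and carries it to other spaces, but gives no such
criterion. The closest results concern the finiteness of crossed products. Pimsner
\cite{Pi} characterized the finiteness of $C(\Omega)\rtimes\Zb$ by chain recurrence.
There are analogues for free groups acting on totally disconnected spaces
\cite{KeNo,Ra1} and for minimal actions \cite{Ra2}. The actions of $\Zb^N$ which arise here
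are in general neither minimal nor free, and we are not aware of an earlier criterion for them
when $N>1$. Ideas which we borrow are credited where they are used.

\medskip

Section \ref{SRules} reduces the problem to band operators on $l^2$ and introduces stable
sources. In Section \ref{SFlux} we construct a source from an operator, and in Section
\ref{SK} an operator from a source. Section \ref{SMain} contains the main theorems and the
examples, and Section \ref{SOp} the application to limit operators.

\section{Semi-Fredholm band operators and local rules}\label{SRules}

\subparagraph{(Semi-)Fredholm operators}
As in \cite{Se}, $\Phi_+$ and $\Phi_-$ are the classes of operators with closed range and
finite-dimensional kernel or cokernel, respectively, and $\Phi=\Phi_+\cap\Phi_-$. The sets
$\Phi_\pm\setminus\Phi$ are open \cite[Section IV.5]{Kato}. For a band operator $A$ let $A^*$
be given by the conjugate transposed matrix. The first assertion below is known
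(cf.\ \cite{ABK,Te}); we include the short proof.

\begin{prop}\label{Pp}
Let $A$ be a band operator and $Z\subset\Zb^N$.
\begin{enumerate}
\item Whether $A$ is bounded below on the sequences supported in $Z$ does not depend on $p$.
\item Whether $A\in\Phi_+$ does not depend on $p$, and $A\in\Phi_-$ if and only if $A^*\in\Phi_+$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu>0$ be a lower bound for one $p$, and put $b_y(x):=e^{-\alpha|x-y|}$. If
$\alpha>0$ is small then $\|b_yAb_y^{-1}-A\|\le\nu/2$ for all $y$. For bounded $f$
supported in $Z$ we have $b_yf\in l^1$, hence
\[\tfrac\nu2\|f(y)\|\le\tfrac\nu2\|b_yf\|_p\le\|b_yAf\|_p\le\sum_xe^{-\alpha|x-y|}\|(Af)(x)\|.\]
Young's inequality now gives a lower bound for every exponent.

A bounded operator $A$ on $\Xb$ is in $\Phi_+$ if and only if it is bounded below on the
sequences supported outside some finite set. Indeed, these sequences form a subspace of
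finite codimension. Conversely, if no finite set works then there are unit vectors $f_n$
tending to $0$ pointwise with $Af_n\to0$. They have no convergent subsequence, so
$A\notin\Phi_+$. Thus the first half of 2.\ follows from 1. The second half follows by
passing to the dual space or, for $p=\infty$, to the predual $l^1$.
\end{proof}

\begin{cor}\label{CRed}
$\BDO_\Ac(l^p(\Zb^N,\Cb^d))$ contains a semi-Fredholm operator which is not Fredholm if and
only if some band operator over $\Ac$ is bounded below on $l^2(\Zb^N,\Cb^d)$ and has
infinite-dimensional cokernel there.
\end{cor}
\begin{proof}
The ``if'' part is contained in Proposition \ref{Pp}. For the other part, openness and
Proposition \ref{Pp} provide a band operator $A\in\Phi_+\setminus\Phi$ over $\Ac$ on $l^2$. Let
$J$ vanish on $(\ker A)^\perp$ and map $\ker A$ injectively into $(\im A)^\perp$. Then $A+J$
is bounded below and not Fredholm. This persists if $J$ is replaced by a close
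approximation with finitely many non-zero matrix entries.
\end{proof}

\subparagraph{Local rules and stable sources}
With the unit vectors $e_1,\dots,e_N$, the divergence of $F:\Zb^N\to\Rb^N$ is
\[\dv F(x):=\sum_{i=1}^N\big(F_i(x+e_i)-F_i(x)\big).\]
A \emph{local rule} assigns to each $u:\Zb^N\to\Cb^m$ a scalar or vector valued function
\[F^u(x)=\phi\big((u(x+y))_{|y|\le r}\big),\]
where the radius $r$ and the function $\phi$ are fixed. No regularity of $\phi$ is required.
Since $f(\cdot+e_i)-f=\dv(fe_i)$, the following holds for every real scalar local rule $f$ and
every finitely supported $b:\Zb^N\to\Rb$:
\begin{equation}\label{EConv}
f^u*b-\Big(\sum_xb(x)\Big)f^u\quad\text{is the divergence of a local rule.}
\end{equation}

\begin{defn}\label{DSource}
$\Ac$ has a \emph{stable source} if there are $c\in\Ac^m$ (for some $m$), a local rule $F$
with values in $\Rb^N$, an infinite set $E\subset\Zb^N$ and $\delta>0$ such that
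\[\dv F^u\ge\chi_E\quad\text{for all }u:\Zb^N\to\Cb^m\text{ with }\|u-c\|_\infty<\delta.\]
\end{defn}

\begin{rem}\label{RSmooth}
One may assume that $c$ and $u$ are real and that $\phi$ is smooth. For this, split $c$ into real and
imaginary parts, compose $\phi$ with the rounding of all variables to a fine grid, and then
convolve in each variable with one narrow mollifier. The new $\dv F^u(x)$ is an average of old
values $\dv F^{u'}(x)$ with $u'$ close to $u$. So the inequality survives with a smaller $\delta$.
\end{rem}

\section{The flux of a band operator}\label{SFlux}
Fix $N$, $d$, $w$ and $\theta\in(0,1)$. Call a family $u=(u_k)_{|k|\le w}$ of bounded
$M_d(\Cb)$-valued functions \emph{admissible} if $A_u:=\sum_ku_kV_k$ satisfies
$(1-\theta)I\le A_u^*A_u\le I$ on $l^2(\Zb^N,\Cb^d)$.

\begin{prop}\label{PFlux}
There are a vector valued local rule $F$ and a real scalar local rule $\kappa$, the latter given
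by a polynomial in $u$ and $\bar u$, such that for every admissible $u$
\[\dv F^u\ge\chi_{\{\kappa^u>2\}}\qquad\text{and}\qquad
\dim\coker A_u\le d\cdot\#\{\kappa^u>3\}.\]
\end{prop}

The idea of attaching a flow to an operator appears in Kitaev's work
\cite[Appendix C]{Ki}. That flow involves an inverse of the operator and so is not given by a
local rule, while an approximate inverse destroys the sign of the divergence. We use
instead Chern forms of finite matrices, which are exactly local and exactly closed. Pairing an
operator with a slowly varying Bott element is a familiar device of index theory; compare \cite{LoSB}.

\begin{proof}
\emph{Step 1: Localizing the cokernel.} Write $A=A_u$ and $T:=I-AA^*$, and let $\Pi$ be the
orthogonal projection onto $\ker A^*$. The spectrum of $T$ lies in $[0,\theta]\cup\{1\}$, so
$0\le T^j-\Pi\le\theta^jI$. Put $r:=2wj$ and $\gamma:=d\theta^{2j}$, and fix $j$ so large that
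$(2r+1)^N\sqrt{3\gamma}\le1/2$. In particular $\theta^j\le1/2$. The operator $S:=T^j$ has band
width at most $r$. Define
\[\kappa^u(x):=\gamma^{-1}\tr(S^2)_{xx},\qquad K:=\{\kappa^u>2\},\qquad E:=\{\kappa^u>3\}.\]
For $x\notin E$ all entries in the $x$th column of $S$ have norm at most $\sqrt{3\gamma}$. Therefore
\[\|S\chi_{K^c}\|\le\|S\chi_{E^c}\|\le1/2.\]
As $S$ is the identity on $\im\Pi$, no non-zero vector of $\im\Pi$ vanishes on $E$. This is the
second assertion. Moreover, $\tr\Pi_{xx}\ge\tr(S^2)_{xx}-\gamma\ge\gamma$ for $x\in K$.

Let $n$ be a large integer, to be chosen later, and $\eps:=2^{-n}$. Below, $C$ stands for
constants which do not depend on $n$, $u$ or the parameters $L,s,t$ introduced later, and
$O(\eps)$ for a term of norm at most $C\eps$. Let $K_n$ be the set of points at distance
at most $nr$ from $K$, and put $q:=S^n\chi_{K_n}$. From
$S^n\chi_{K_n^c}=(S\chi_{K^c})^n\chi_{K_n^c}$ and $S^n\ge\Pi$ we get
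\begin{equation}\label{Eq}
q=S^n+O(\eps)=\Pi+O(\eps),\qquad \rho(x):=\tr q_{xx}\ge\gamma\chi_K(x).
\end{equation}
The operator $B:=A^*\sum_{i<nj}T^i=\sum_{i<nj}(I-A^*A)^iA^*$ satisfies
$\|B\|\le(1-\theta)^{-1}$, $AB=I-S^n$ and $BA=I+O(\eps)$. On $l^2\oplus l^2$ define, for $0\le s\le\pi/2$,
\[R_s:=I-\begin{pmatrix}A\cos s\\ I\sin s\end{pmatrix}\begin{pmatrix}B\cos s& I\sin s\end{pmatrix}
+\cos s\begin{pmatrix}q-S^n&0\\0&0\end{pmatrix}.\]
Then
\begin{equation}\label{ER}
R_0=q\oplus I,\qquad R_{\pi/2}=I\oplus0,\qquad \|R_s\|\le C,\qquad R_s^2=R_s+O(\eps).
\end{equation}
The band width of $R_s$ is bounded in terms of $n$, and its diagonals are local rules in $u$.

From now on we may assume that $N$ is odd. For even $N$, let $q$ and $R_s$ act in every
layer of $\Zb^N\times\Zb$, and replace $K,K_n$ by their products with $\Zb$. The field constructed
below then does not depend on the last variable, so its last component does not contribute to
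the divergence and can be dropped.

\emph{Step 2: A local divergence.} By Bott's theorem there is a smooth unitary matrix function
$v$ on $\Rb^N$, equal to $I$ outside $(-1,1)^N$, with $\int\tr(v^{-1}dv)^N\neq0$. For a smooth
invertible matrix function $g$ put $\ch(g):=\operatorname{Re}\big(c_0\tr(g^{-1}dg)^N\big)$, where
$c_0\in\Cb$ is chosen so that $\ch(v)=\beta(t)\,dt$ with $\int\beta=1$. The form $\ch(g)$ is closed,
and it is additive under direct sums.

Tensor all operators with the identity on the space where $v$ acts. For $t\in\Rb^N$ and an integer $L\ge1$ let
$U=U(t)$ be the multiplication by $x\mapsto v((t-x)/L)$, and put $D_i:=LU^{-1}\partial_{t_i}U$.
The operators $U^{\pm1}$ and $D_i$ are multiplications by functions with Lipschitz constant at
most $C/L$. Hence we can fix $L=L(n)$ so that their commutators with all $R_s$, and thus with
$q$, have norm at most $\eps$. (Here $U$ also denotes $U\oplus U$.) Set
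\[G(s,t):=I+R_s(U-I),\qquad g(t):=I+q(U-I).\]
By \eqref{ER}, both products of $G$ with $I+R_s(U^{-1}-I)$ are $I+O(\eps)$. So for large $n$
the operators $G$ and $g$ are invertible, and $g^{-1}=I+q(U^{-1}-I)+O(\eps)$.

Locally in $t$, the operator $G-I$ is a finite matrix, and it is determined by the values of
$u$ within a fixed distance from $t$. Thus $\ch(G)$ is a closed $N$-form on
$[0,\pi/2]\times\Rb^N$ which depends locally on $u$ and is compatible with shifts. We have
$G(0,\cdot)=g\oplus U$ and $G(\pi/2,\cdot)=U\oplus I$. Stokes' theorem on
$[0,\pi/2]\times(x+[0,1]^N)$ therefore yields
\begin{equation}\label{EStokes}
\int_{x+[0,1]^N}\ch(g)=\dv\tilde F^u(x).
\end{equation}
Here $\tilde F^u_i(x)$ is the suitably oriented integral of $\ch(G)$ over the product of
$[0,\pi/2]$ with the face $\{t_i=x_i\}$ of the cube. This $\tilde F$ is a local rule (put it equal to $0$
on patterns which occur in no admissible $u$).

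\emph{Step 3: Its sign.} Since $g^{-1}q=qU^{-1}+O(\eps)$, we have
$Lg^{-1}\partial_ig=g^{-1}qL\partial_iU=qD_i+O(\eps)$, and consequently
\[L^N(g^{-1}\partial_{i_1}g)\cdots(g^{-1}\partial_{i_N}g)-qD_{i_1}\cdots D_{i_N}=O(\eps).\]
Both terms on the left contain the factor $\chi_{K_n}\chi_{\{z:|z-t|<L\}}$. So their difference has rank
at most $C\cdot\#\{z\in K_n:|z-t|<L\}$. Taking traces and antisymmetrizing gives
\[\ch(g)=L^{-N}\Big(\sum_z\rho(z)\,\beta\Big(\frac{t-z}L\Big)+O(\eps)\cdot\#\{z\in K_n:|z-t|<L\}\Big)\,dt.\]
Put $\Lambda_k:=\{x\in\Zb^N:|x|\le k\}$ and
\[b(y):=L^{-N}\int_{y+[0,1]^N}\beta(t/L)\,dt,\qquad b':=L^{-N}\chi_{\Lambda_L}*\chi_{\Lambda_{nr}}.\]
These functions have finite support, $\sum b=1$ and $\sum b'\le3^N(2nr+1)^N$. Because of
$\chi_{K_n}\le\chi_K*\chi_{\Lambda_{nr}}$, equation \eqref{EStokes} implies
$\dv\tilde F^u\ge\rho*b-C\eps\,\chi_K*b'$. Now $\rho$ and $\chi_K$ are local rules in $u$.
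By \eqref{EConv} and \eqref{Eq} there is a local rule $\hat F$ with
\[\dv\hat F^u\ge\big(\gamma-C\,2^{-n}(2nr+1)^N\big)\chi_K.\]
Choose $n$ so large that the bracket exceeds $\gamma/2$, and put $F:=2\gamma^{-1}\hat F$.
\end{proof}

\section{Some auxiliary results in the $K$-theoretic framework}\label{SK}
The converse construction rests on three known results.

\subparagraph{The Chern character}
For second countable locally compact Hausdorff spaces $Z$, the Chern character is a natural isomorphism
\begin{equation}\label{EChern}
K^N(Z)\otimes\Rb\longrightarrow\bigoplus_{k\equiv N\ (\mathrm{mod}\ 2)}\check H_c^k(Z;\Rb)
\end{equation}
onto \v{C}ech cohomology with compact supports \cite[Section V.3]{Ka}. Classes in $K^N(Z)$ are
represented by maps $g$ into a unitary group ($N$ odd) or a Grassmannian ($N$ even) which are
constant off a compact set. For smooth $g$ let $\ch_N(g)$ be the Chern form of degree $N$.

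\subparagraph{Traces}
Let $\Zb^N$ act on such a space $W$, and put $M_W:=(\Rb^N\times W)/\Zb^N$. An invariant Radon
measure $\mu$ on $W$ induces a trace $\tau_\mu$ on $C_0(W)\rtimes\Zb^N$. It also pairs with
compactly supported $N$-forms on $M_W$, by integration along the leaves:
\[\langle\mu,\zeta\rangle:=\int_W\int_{[0,1]^N}\zeta(\cdot,\omega)\,d\mu(\omega).\]
By Stokes' theorem and invariance this vanishes on differentials of compactly supported forms.
Connes' Thom isomorphism \cite{Co}, followed by Green's Morita equivalence \cite{Gr}, is a
natural isomorphism $\Theta:K^N(M_W)\to K_0(C_0(W)\rtimes\Zb^N)$. There is a constant
$c_N\ne0$ such that
\begin{equation}\label{ETrace}
\tau_\mu(\Theta[g])=c_N\langle\mu,\ch_N(g)\rangle
\end{equation}
for all $\mu$ and all $g$ which are smooth along the leaves with continuous derivatives. This is Connes' trace formula;
see the top degree case of \cite[Theorem 5.2]{Ke}, applied over the support of $\mu$.

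\subparagraph{Cuntz comparison}
For positive matrices $a,b$ over a $C^*$-algebra $\Af$ write $[a]\le[b]$ if $a$ is a norm limit
of elements $y^*by$, and $[a]+[b]:=[a\oplus b]$. For a lower semicontinuous trace
$\tau:\Af_+\to[0,\infty]$ put $d_\tau(a):=\lim_k\tau(a^{1/k})$. If $\Af$ is nuclear and $\lambda>1$ then
\begin{equation}\label{ECuntz}
\lambda d_\tau(a)\le d_\tau(b)\ \text{ for all such }\tau\quad\Longrightarrow\quad
k[(a-\tfrac12)_+]\le k[b]\ \text{ for some }k\ge1.
\end{equation}
This is \cite[Proposition 2.2.6]{Ro}, combined with the fact that all functionals on the Cuntz
semigroup of an exact algebra have the form $d_\tau$ (\cite[Theorem 4.4]{ERS} and the theorem of
Haagerup and Kirchberg, see \cite[Remark 2.29]{BK}).

\begin{prop}\label{PConv}
If $\Ac$ has a stable source then $\BDO_\Ac(l^2(\Zb^N,\Cb^d))$ contains an operator in
$\Phi_+\setminus\Phi$ for some $d$.
\end{prop}
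\begin{proof}
\emph{Step 1: The limit functions.} Take $c,F,E,\delta$ real and smooth as in Remark
\ref{RSmooth}. Let $\Omega\subset(\Rb^m)^{\Zb^N}$ be the compact shift invariant set of all
pointwise limits of sequences $c(\cdot+x_n)$ with $|x_n|\to\infty$, and put
$\Af:=C(\Omega)\rtimes\Zb^N$. Extend $f\in C(\Omega)$ continuously to the closure of the orbit of
$c$. The function $x\mapsto f(c(\cdot+x))$ lies in $\Ac$ by the Stone--Weierstrass theorem, and its
upper limit in modulus at infinity is $\|f\|$. This embeds $C(\Omega)$ equivariantly into $\Ac/l^0$
and so induces a homomorphism of $\Af$ into $\BDO_\Ac(l^2)$ modulo compact operators.
It is injective, since it is injective on $C(\Omega)$ and turns the dual action of $\Tb^N$ into
conjugation by the functions $e^{i\xi\cdot x}$. Hence it suffices to find an element of some
$M_d(\Af)$ which is left invertible but not invertible.

On each finite set, an element of $\Omega$ is approximated by translates of $c$. Therefore
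\begin{equation}\label{EPos}
\dv F^u\ge0\quad\text{whenever }\|u-\omega\|_\infty<\delta\text{ for some }\omega\in\Omega.
\end{equation}
The function $h(u):=\dv F^u(0)$ is smooth and depends only on the restriction of $u$ to a finite set
$\Lambda$. As $E$ is infinite, $h$ does not vanish identically on $\Omega$. Let $W$ be the union of all translates
of the open set $\{\omega\in\Omega:h(\omega)>0\}$, and put $Y:=\Omega\setminus W$.

We claim that $h$ vanishes on a neighbourhood of $Y$ in $(\Rb^m)^{\Zb^N}$. Let $\omega\in Y$, and let
$u$ be $\delta$-close to $\omega$ on $\Lambda$. Without changing $h(u)$ we may set $u=\omega$ off $\Lambda$.
Then $F^u-F^\omega$ has finite support and $\dv F^\omega=0$. Thus $\sum_x\dv F^u(x)=0$, and
\eqref{EPos} gives $h(u)=0$. In particular $h|_\Omega\in C_c(W)$. Every $f\in C_c(W)$ is dominated by a
finite sum of multiples of translates of $h$, so
\begin{equation}\label{EDom}
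\mu(|f|)\le C_f\,\mu(h)\quad\text{for all invariant Radon measures $\mu$ on $W$.}
\end{equation}

\emph{Step 2: A differential form.} This step adapts the exactness proof for the variational
bicomplex (cf.\ \cite{Ta}). Let $\Zb^N$ act on $\Ec:=\Rb^N\times(\Rb^m)^{\Zb^N}$ by
$(t,u)\mapsto(t-k,u(\cdot+k))$. Call an invariant smooth form on $\Ec$ \emph{local} if, for some
$R\ge1$, it involves near each $t$ only $t$, the $u(x)$ with $|x-t|\le R$, and their differentials. Call it
\emph{negligible} if it vanishes near $\Rb^N\times Y$. We split $d=d_t+d_u$.
Take $\psi\in C_c^\infty(\Rb)$ with $\int\psi=1$, put $\Psi(s):=\int_s^{s+1}\psi$, and define the local form
\[\alpha_0:=\sum_x\sum_{i=1}^N(-1)^{i-1}F_i^u(x)\,\Psi(t_i-x_i)\prod_{k\ne i}\psi(t_k-x_k)\;
dt_1\cdots\widehat{dt_i}\cdots dt_N.\]
Then $d_t\alpha_0=\sum_x\dv F^u(x)\prod_k\psi(t_k-x_k)\,dt$, which is negligible by Step 1.

The Poincar\'e lemma with compact supports \cite[\S4]{BT} provides a linear operator $H$ on
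compactly supported forms on $\Rb^N$ with $dH+Hd=\mathrm{id}$ in all degrees less than $N$. It
lowers the degree by one, respects smooth dependence on parameters, and keeps supports inside
each cube $[-R,R]^N$, $R\ge1$. Let $H_x$ be its translate by $x\in\Zb^N$.

Put $\alpha_{-1}:=0$. Suppose that $0\le j<N$, that $\alpha_j$ is local of degree $N-1-j$ in $t$ and $j$ in $u$,
and that $d_u\alpha_{j-1}+d_t\alpha_j$ is negligible. Then
$d_td_u\alpha_j=-d_u(d_u\alpha_{j-1}+d_t\alpha_j)$ is negligible too. Write
$d_u\alpha_j=\sum_J\beta_J\wedge du_J$, where $J$ runs over the ordered $(j+1)$-tuples of
coordinates of $u$ and $\beta_J$ is antisymmetric in $J$. Let $x(J)\in\Zb^N$ be the site of the first
coordinate in $J$. By locality, $\beta_J$ vanishes for $|t-x(J)|>R$. Hence
\[\alpha_{j+1}:=-\sum_J(H_{x(J)}\beta_J)\wedge du_J\]
is a local form, and
\[d_u\alpha_j+d_t\alpha_{j+1}=\sum_J(H_{x(J)}d_t\beta_J)\wedge du_J.\]
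The right side is negligible: the sum is locally finite, and each $d_t\beta_J$, having compact support in $t$,
vanishes for all $t$ when $u$ is near $Y$. The recursion ends with $\alpha_N=0$. For
$\eta:=\alpha_0+\dots+\alpha_{N-1}$ the form $d\eta$ is therefore negligible. Its restriction to
the leaves is $d_t\alpha_0$, so that $\langle\mu,d\eta\rangle=\mu(h)$.

\emph{Step 3: A class in $K_0$.} Consider on $M_\Omega\subset\Ec/\Zb^N$ the sheaves of germs of
those smooth forms on $\Ec/\Zb^N$ which involve only finitely many coordinates. They admit partitions
of unity, and they satisfy the Poincar\'e lemma because each germ lives on a finite-dimensional
space. So they form a fine resolution of the constant sheaf $\Rb$, and their compactly supported sections compute
$\check H^*_c(M_W;\Rb)$ and $\check H^*(M_\Omega;\Rb)$. By approximation, each class in $K^N(M_W)$ has a
representative $g$ which is smooth in this sense. Pulling back by $g$ is a morphism of
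resolutions, so $\ch_N(g)$ represents the degree $N$ part of its Chern character.

The form $d\eta$ defines a class in $\check H_c^N(M_W;\Rb)$ whose image in $\check H^N(M_\Omega;\Rb)$ is zero.
By \eqref{EChern} there are finitely many $[g_i]$ in the kernel of $K^N(M_W)\to K^N(M_\Omega)$ and real
numbers $\lambda_i$ such that $d\eta-\sum_i\lambda_i\ch_N(g_i)$ is the differential of a form with compact
support in $M_W$. Put $\If:=C_0(W)\rtimes\Zb^N$. The elements $\xi_i:=\Theta[g_i]$ lie in the kernel of
$K_0(\If)\to K_0(\Af)$, and \eqref{ETrace} and \eqref{EDom} give, for all $\mu$,
\[\sum_ic_N^{-1}\lambda_i\tau_\mu(\xi_i)=\mu(h),\qquad|\tau_\mu(\xi_i)|\le C\mu(h).\]
Approximate the coefficients by rationals and multiply by a large common denominator. This gives
\begin{equation}\label{Exi}
\xi\in\ker\big(K_0(\If)\to K_0(\Af)\big)\quad\text{with}\quad\tau_\mu(\xi)\ge\mu(h)\ \text{ for all }\mu.
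\end{equation}

\emph{Step 4: A one-sided invertible element.} That positive classes in this kernel obstruct
stable finiteness is an observation of Spielberg \cite{Sp}. Here we only have positivity on traces, which we exploit as follows.
The algebra $\If$ is the closure of the directed union of the subalgebras
$D_f:=\{z\in\If:fz=zf=z\}$, where $f\in C_c(W)$, $0\le f\le1$. So $\xi=[P]-[P_0]$, where $P$ is
a projection, $P_0$ is a scalar projection of some rank $\varrho$, and $z:=P-P_0$ is a matrix over some $D_f$.
We may assume that $f=1$ on the support of $h|_\Omega$, and that $P$ and $P_0$ both have a direct summand $1$.

Choose $f_0=f,f_1,f_2,\ldots\in C_c(W)$ with values in $[0,1]$ and $f_{j+1}f_j=f_j$, all supported in one
compact set $Z\subset W$. Each $f_j$ commutes with $P$, and $(1-f_j)P=(1-f_j)P_0$.
By \eqref{EDom} there is an integer $n\ge1$ with $n\mu(h)\ge(2\varrho+2)\mu(Z)$ for all $\mu$. Put
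\[a:=f_1\oplus\bigoplus_{j=1}^nf_{j+2}P_0,\qquad b:=\bigoplus_{j=1}^nf_jP.\]

Let $\tau$ be a lower semicontinuous trace on $\Af$ with $d_\tau(b)<\infty$. Then $\tau(f_1)<\infty$.
Hence $\tau$ is bounded on $D_f$ and restricts to an invariant Radon measure $\mu$ on $W$.
The dual action preserves $D_f$ and moves $P$ through a connected family of projections, so it does not
change $\tau(z)$. Averaging over $\Tb^N$ shows that $\tau(z)=\tau_\mu(\xi)$. Since
$(f_jP)^{1/k}=f_j^{1/k}P_0+z$, we get $d_\tau(f_jP)=\varrho\,\mu\{f_j>0\}+\tau_\mu(\xi)$. With \eqref{Exi} this yields
\[d_\tau(b)-d_\tau(a)\ge n\mu(h)-(2\varrho+1)\mu(Z)\ge\mu(Z)\ge\frac{d_\tau(a)}{n\varrho+1}.\]
Thus \eqref{ECuntz} applies. As $f_j\le2(f_{j+1}-\frac12)_+$, there is a $k\ge1$ with
\[[f]+k\sum_{j=1}^n[f_{j+1}P_0]\le k\sum_{j=1}^n[f_jP].\]
Add $k\sum_j[(1-f_{j+1})P_0]=k\sum_j[(1-f_{j+1})P]$ to both sides. The elements $f_jP$ and
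$(1-f_{j+1})P$ are orthogonal and their sum is at most $P$. Hence $[f]+kn[P_0]\le kn[P]$.

Since $\xi$ vanishes in $K_0(\Af)$, the projections $P\oplus1_l$ and $P_0\oplus1_l$ are equivalent over $\Af$
for some $l$. With $d:=kn(\varrho+l)$ we arrive at $[1_d\oplus f]\le[1_d]$. So there are $v\in M_d(\Af)$
and a column $y\in\Af^d$ for which $v^*v-1_d$, $v^*y$ and $y^*y-f$ all have norm less than $1/4$.
Then $v$ is left invertible. If it were invertible we would have
$\|y\|\le\|v^{-1}\|\|v^*y\|<1/2$, whereas $\|y\|^2>3/4$.
\end{proof}

\section{On automatic Fredholmness}\label{SMain}
We begin with the standard obstruction. A \emph{piecewise shift} over $\Ac$ is a map
$\sigma:\Zb^N\to\Zb^N$ with $\sigma-\mathrm{id}\in\Ac^N$.

\begin{ex}\label{EShift}
If $\sigma$ is an injective piecewise shift over $\Ac$ then $\sum_kV_k\chi_{\{x:\sigma(x)-x=k\}}$ is a band
operator over $\Ac$ and an isometry on every $\Xb$. If $\sigma$ misses infinitely many points then this operator is
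not Fredholm. The counterexample \cite[Example 4.1]{Se} is of this kind.
\end{ex}

\begin{thm}\label{TMain}
Let $N\ge1$, $p\in\{0\}\cup[1,\infty]$, and let $\Ac\subset l^\infty(\Zb^N)$ be a coefficient algebra.
The following are equivalent.
\begin{itemize}
\item[(a)] For every $d$, all semi-Fredholm operators in $\BDO_\Ac(l^p(\Zb^N,\Cb^d))$ are Fredholm.
\item[(b)] $\Ac$ has no stable source.
\end{itemize}
\end{thm}
\begin{proof}
By Corollary \ref{CRed} condition (a) does not depend on $p$. So Proposition \ref{PConv} gives (a)$\Rightarrow$(b).

If (a) fails then Corollary \ref{CRed} provides a band operator $A_c$, with a family $c$ of coefficients from $\Ac$,
which is bounded below on $l^2$ and has infinite-dimensional cokernel. Scale it so that $\|A_c\|<1$, and choose
$\theta\in(0,1)$ with $A_c^*A_c\ge2(1-\theta)I$. Then all $u$ uniformly close to $c$ are admissible. Take $F$ and $\kappa$
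from Proposition \ref{PFlux}. The set $E:=\{\kappa^c>3\}$ is infinite. As $\kappa$ is polynomial,
$\kappa^u>2$ on $E$ for all $u$ sufficiently close to $c$. For these $u$ we have $\dv F^u\ge\chi_E$, so (b) fails.
\end{proof}

For $N=1$ no coefficient algebra has a stable source. Indeed, for $u$ close to $c$ with finitely many values,
$F^u$ would be bounded and non-decreasing with infinitely many jumps of size at least $1$. So Theorem
\ref{TMain} contains \cite[Theorem 4.3]{Se}.

\subparagraph{Algebras generated by characteristic functions}
For these algebras, Example \ref{EShift} is the only obstruction. The proof does not use Section \ref{SK}.

\begin{thm}\label{TStep}
Let $\Ac$ be a coefficient algebra on $\Zb^N$ which is generated by characteristic functions. Fix
$p\in\{0\}\cup[1,\infty]$ and $d\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] All semi-Fredholm operators in $\BDO_\Ac(l^p(\Zb^N,\Cb^d))$ are Fredholm.
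\item[(b)] $\Ac$ has no stable source.
\item[(c)] If $F\in\Ac^N$ is integer valued and $\dv F\ge0$ then $\dv F$ has finite support.
\item[(d)] Every injective piecewise shift over $\Ac$ misses only finitely many points.
\end{itemize}
\end{thm}
\begin{proof}
We know (b)$\Rightarrow$(a)$\Rightarrow$(d). Note that the functions with finitely many values are dense in $\Ac$,
and that local rules map them into $\Ac$.

(c)$\Rightarrow$(b). A stable source, evaluated at such a function, gives a field $F\in\Ac^N$ with finitely many
values and $\dv F\ge\chi_E$. Each number $\dv F(x)$ is one of finitely many integer linear forms in the values of the $F_i$.
The forms which vanish define a rational subspace. Move the values to a nearby rational point of this subspace, so that the
other forms stay positive, and clear denominators. Then (c) fails.

(d)$\Rightarrow$(c). Let $F$ violate (c). After adding constants we have $F_i\ge0$. Draw $F_i(x+e_i)$ arrows from
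$x$ to $x+e_i$, and add loops until the same number $k$ of arrows leaves every point. Then $k-\dv F(x)$
arrows enter $x$. Number the outgoing and the incoming arrows at each point, ordering them by direction. Send
$(x,i)$ to $(y,j)$ if the $i$th arrow out of $x$ is the $j$th arrow into $y$. This defines an injective self-map $\sigma$ of
$\Zb^N\times\{1,\dots,k\}$ which misses infinitely many points, moves points by at most some distance $R$, and is given by a local rule in $F$.

If $k\ge2$, we construct a map with the same properties and $k-1$ layers. The argument is a form of Tarski's
cancellation law; see \cite[Chapter 5]{We}. Call the $k$th layer the top. Starting from $x_1=x$, a word $i_1i_2\dots i_n$ in
$\{1,\dots,k\}$ defines a path by $\sigma(x_j,i_j)=(x_{j+1},k)$, as long as the images lie in the top. If all $k^n$
words stay in the top then their end points are distinct, because $\sigma$ is injective. In this case $k^n\le(2nR+1)^N$.
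Hence the length $D(x)$ of a shortest word which leads out of the top is bounded independently of $x$.

Let $i(x)$ be the least first letter of such a word, and interchange the values of $\sigma$ at $(x,i(x))$ and $(x,k)$.
The range is unchanged. Now $\sigma(x,k)$ either lies below the top or equals $(x',k)$ with $D(x')=D(x)-1$.
So all orbits leave the top within a bounded time. The first return map to the lower $k-1$ layers is therefore
defined everywhere, injective, of bounded displacement, and again given by a local rule in $F$. The orbits of
the points missed by $\sigma$ are pairwise disjoint, and on each of them the first point below the top is missed by
the return map. By induction we reach $k=1$, and (d) fails.
\end{proof}

\begin{rem}
The rule in Proposition \ref{PFlux} works for all admissible $u$ at once. It can therefore be applied to all orbits of an action
$(T_1,\dots,T_N)$ of $\Zb^N$ on a totally disconnected compact space $\Omega$, after approximating a non-unitary isometry in
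$M_d(C(\Omega)\rtimes\Zb^N)$ by a finite sum with locally constant coefficients. The preceding proof then shows that
$C(\Omega)\rtimes\Zb^N$ is finite if and only if it is stably finite, and that this holds if and only if no function
$\sum_i(F_i\circ T_i-F_i)$ with $F_i\in C(\Omega,\Zb)$ is non-negative and non-zero. For $N=1$ this is contained in \cite{Pi}.
\end{rem}

\subparagraph{Two examples}
For general coefficient algebras neither simplification of Theorem \ref{TStep} is possible. First,
one cannot drop the stability. We identify $\Zb^2$ with $\Zb+i\Zb$.

\begin{ex}\label{EArg}
Let $\Ac$ be the coefficient algebra generated by $\vartheta(x):=\arg x\in[0,2\pi)$, where $\vartheta(0):=0$.
This function jumps along a half line. Put $H(x):=\|x\|_2\,\vartheta(x)$, $E:=\{(n,-1):n\ge0\}$ and
\[F_1(x):=H(x+e_2)-H(x)+2\pi x_1\chi_E(x),\qquad F_2(x):=H(x)-H(x+e_1).\]
Modulo $l^0$ we have $F=(\cos\vartheta+\vartheta\sin\vartheta,\ \sin\vartheta-\vartheta\cos\vartheta)$. Thus $F\in\Ac^2$,
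and $\dv F=2\pi\chi_E$.

Nevertheless $\Ac$ has no stable source, so that all semi-Fredholm operators over $\Ac$ are Fredholm.
Suppose that $c$ and a smooth rule $G$ formed one. The limit functions of $c$ are constants $c_s$, depending
continuously on $s\in[0,2\pi]$, and the translates of one function $\omega$ of $x_2$ which tends to $c_0$ and $c_{2\pi}$ as
$x_2\to+\infty$ and $x_2\to-\infty$, respectively. If $u$ depends only on $x_2$ and is close to a limit function, then
$G_2^u$ is non-decreasing in $x_2$ by \eqref{EPos}. Take $u=c_s$ on the lower and $u=c_{s'}$ on the upper half plane, with $s'$
close to $s$, and then interchange $s$ and $s'$. This shows that $G_2^{c_s}$ is independent of $s$. So the monotone
function $G_2^\omega$ has equal limits at both ends. Thus the divergence vanishes for all limit functions, which contradicts Step 1
in the proof of Proposition \ref{PConv}.
\end{ex}

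Secondly, the obstruction need not be visible for scalar operators. In particular it need not be a piecewise shift.

\begin{ex}\label{EVortex}
Put $\sgn z:=z/\|z\|_2$ and $z_j:=10^j+(1+i)/2$. Let $\Ac$ be generated by
$c(x):=\prod_{j\ge1}\sgn(1-x/z_j)$. Along each edge of $\Zb^2$ the argument of $c$ changes by less than $3\pi/4$. For
\[F_1^u(x):=\Arg\frac{u(x+e_2)}{u(x)},\qquad F_2^u(x):=-\Arg\frac{u(x+e_1)}{u(x)}\]
and $u$ close to $c$, the divergence is $2\pi$ times the winding number of $c$ around the unit square at $x$. So it equals
$2\pi\chi_{\{10,10^2,\dots\}}$. This is a stable source, and automatic Fredholmness fails for some $d$.

It holds for $d=1$, however. By Corollary \ref{CRed} it suffices to treat a band operator $A$ which is bounded below on $l^2$.
Its limit operators (see Section \ref{SOp}) are bounded below as well. The limit functions of $c$ are constants and constant multiples of
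translates of $s(x):=\sgn(x-(1+i)/2)$. Hence the limit operators lie in the $C^*$-algebra generated by $sI$,
$V_{e_1}$, $V_{e_2}$ and the compact operators. Modulo the compact operators this algebra is $C(\Tb^3)$, with the three unitaries as
coordinates. By commutativity all limit operators are Fredholm. Every invertible element of $C(\Tb^3)$ is homotopic to a monomial, and monomials
lift to unitaries. So the limit operators have index zero and are invertible, and $A$ is Fredholm by \cite{LiSe}.
\end{ex}

For general $\Ac$ our proof gives no bound on the least $d$ for which a stable source produces a counterexample.

\section{Automatic Fredholmness and the operator spectrum}\label{SOp}
The limit operators of a band-dominated operator $A$ on $\Xb$ are the entrywise limits of sequences
$V_{-x_n}AV_{x_n}$ with $|x_n|\to\infty$. They form the operator spectrum of $A$. As $d<\infty$, every such sequence has an
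entrywise convergent subsequence. We use three results of \cite{LiSe}, which build on \cite{RRS}. Write
$j(A)$ for the infimum of $\|Af\|$ over all unit vectors $f$.
\begin{itemize}
\item $A$ is Fredholm if and only if all its limit operators are invertible.
\item The function $j$ attains its infimum on the operator spectrum.
\item For each $\eps>0$ there is a $D$ such that, for every $Z\subset\Zb^N$, the infimum of $\|Af\|$ over the unit vectors
supported in $Z$ grows by at most $\eps$ if the supports are required to have diameter at most $D$.
\end{itemize}
The following extends the one-sided criteria of \cite[Section 5]{Se} to every situation in which they can hold.

\begin{thm}\label{TOp}
Let $p\in\{0\}\cup[1,\infty]$, and let $\Ac$ have no stable source. For $A\in\BDO_\Ac(l^p(\Zb^N,\Cb^d))$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is Fredholm.
\item[(ii)] Every limit operator of $A$ is bounded below.
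\item[(iii)] Every limit operator of $A$ is surjective.
\end{itemize}
For $p=\infty$ they are also equivalent to the injectivity of all limit operators. If $\Ac$ has a stable source then,
for some $d$, neither (ii) nor (iii) implies (i).
\end{thm}
\begin{proof}
Condition (i) implies all the others. Assume (ii); we argue as in \cite{Se}. There is an $\eps>0$ such that
$j(B)\ge2\eps$ for all limit operators $B$. If $A\notin\Phi_+$ then, by the proof of Proposition \ref{Pp} and the third
result above, there are unit vectors $f_n$ with $\|Af_n\|\le\eps$ whose supports have bounded diameter and tend to infinity.
Shift them to the origin and pass to a subsequence. This gives a limit operator $B$ with $j(B)\le\eps$, which is impossible.
So $A\in\Phi_+$, and Theorem \ref{TMain} yields (i).

Under (iii), the adjoint of $A$ (for $p=\infty$ its preadjoint on $l^1$) is band-dominated over $\Ac$ and satisfies (ii).
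So (i) holds again.

Let $p=\infty$ and $A\notin\Phi_+$. Take unit vectors $f_n$ whose supports tend to infinity and for which $Af_n\to0$, and points $x_n$ with
$\|f_n(x_n)\|\ge1/2$. A pointwise limit of a subsequence of $(V_{-x_n}f_n)$ is a non-zero element of the kernel of a limit operator.
Thus the injectivity of all limit operators implies $A\in\Phi_+$, and hence (i).

Finally, a stable source gives a band operator $A$ over $\Ac$ which is bounded below on $l^2$ and not Fredholm. Its limit operators are
bounded below on $l^2$, hence on every $l^p$ by Proposition \ref{Pp}. So $A$ satisfies (ii) and $A^*$ satisfies (iii), but neither is Fredholm.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABK} A. Aldroubi, A. Baskakov, I. Krishtal, Slanted matrices, Banach frames, and sampling, J. Funct. Anal. 255 (2008).
\bibitem{BK} E. Blanchard, E. Kirchberg, Non-simple purely infinite $C^*$-algebras: the Hausdorff case, J. Funct. Anal. 207 (2004).
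\bibitem{BT} R. Bott, L. W. Tu, Differential Forms in Algebraic Topology, Springer, 1982.
\bibitem{Co} A. Connes, An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\Rb$, Adv. Math. 39 (1981).
\bibitem{ERS} G. A. Elliott, L. Robert, L. Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, Amer. J. Math. 133 (2011).
\bibitem{Gr} P. Green, The structure of imprimitivity algebras, J. Funct. Anal. 36 (1980).
\bibitem{HLS} R. Hagger, M. Lindner, M. Seidel, Essential pseudospectra and essential norms of band-dominated operators, J. Math. Anal. Appl. 437 (2016).
\bibitem{Ka} M. Karoubi, $K$-Theory. An Introduction, Springer, 1978.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{Ke} J. Kellendonk, Bragg spectrum, $K$-theory and gap labelling of aperiodic solids, arXiv:2107.00737.
\bibitem{KeNo} D. Kerr, P. W. Nowak, Residually finite actions and crossed products, Ergodic Theory Dynam. Systems 32 (2012).
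\bibitem{Ki} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Physics 321 (2006).
\bibitem{LiSe} M. Lindner, M. Seidel, An affirmative answer to a core issue on limit operators, J. Funct. Anal. 267 (2014).
\bibitem{LoSB} T. A. Loring, H. Schulz-Baldes, Finite volume calculation of $K$-theory invariants, New York J. Math. 23 (2017).
\bibitem{Pi} M. Pimsner, Embedding some transformation group $C^*$-algebras into AF-algebras, Ergodic Theory Dynam. Systems 3 (1983).
\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, Limit Operators and Their Applications in Operator Theory, Birkh\"auser, 2004.
\bibitem{Ra1} T. Rainone, MF actions and $K$-theoretic dynamics, arXiv:1404.4389.
\bibitem{Ra2} T. Rainone, Finiteness and paradoxical decompositions in $C^*$-dynamical systems, arXiv:1502.06153.
\bibitem{Ro} L. Robert, The cone of functionals on the Cuntz semigroup, Math. Scand. 113 (2013).
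\bibitem{Se} M. Seidel, On semi-Fredholm band-dominated operators, arXiv:1407.8104.
\bibitem{SpWi} J. \v{S}pakula, R. Willett, A metric approach to limit operators, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Sp} J. Spielberg, Embedding $C^*$-algebra extensions into AF algebras, J. Funct. Anal. 81 (1988).
\bibitem{Ta} F. Takens, A global version of the inverse problem of the calculus of variations, J. Differential Geom. 14 (1979).
\bibitem{Te} R. Tessera, Left inverses of matrices with polynomial decay, J. Funct. Anal. 259 (2010).
\bibitem{We} F. Wehrung, Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups, Lecture Notes in Math. 2188, Springer, 2017.
\end{thebibliography}

\end{document}
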